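\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\pn}[1]{\mathbb{P}^{#1}}
\newcommand{\qedbox}{\hspace*{\fill}$\Box$}

\title{A direct proof of the Hard Lefschetz Theorem\\ for lef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Cataldo and Migliorini showed that the Hard Lefschetz Theorem and the
Hodge-Riemann Bilinear Relations hold for the pull-back of an ample line
bundle by a semismall map. We give a short proof of their theorem. The rank
and the signature of each Lefschetz form are read off from the intersection
form of a single complete intersection. There is no induction on the
dimension and no approximation by K\"ahler classes.
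\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a line bundle on a nonsingular complex projective variety $X$ of
dimension $n$, and let $\omega=c_1(M)$. When $M$ is ample, Hodge theory shows
that the Lefschetz form $\int_X\omega^r\wedge\alpha\wedge\beta$ on
$H^{n-r}(X,\rat)$ is non-degenerate, and it determines the sign of this form
on primitive classes. These are the Hard Lefschetz Theorem and the
Hodge-Riemann Bilinear Relations.

\smallskip
De Cataldo and Migliorini, \cite{dm}, Theorem 2.3.1, discovered that both
statements persist when $M$ is {\em lef}, i.e.\ when a positive power of $M$
is the pull-back of an ample line bundle by a semismall map. Their proof of
the Decomposition Theorem for semismall maps rests on this result. The purpose
of this paper is to give a simpler proof of it; see Theorem \ref{main}.

\smallskip
The simplest earlier proof known to us is the first of the two in \cite{dm};
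see also Williamson's account \cite{wi}, \S2. It starts from a Weak Lefschetz
Theorem and has three further parts. A Bertini-type theorem shows that $M$
remains lef on a general divisor of its linear system. An induction on the
dimension, with a separate argument for $r=1$, derives Hard Lefschetz on $X$
from the full theorem on that divisor. Finally, to close the induction, the
Hodge-Riemann Relations on $X$ are obtained by writing $\omega$ as a limit of
K\"ahler classes and following the primitive projections to the limit.
The second proof in \cite{dm} uses, in addition, Deligne's theorems on
monodromy. The result can also be deduced from the Decomposition Theorem and
the Hodge theory of intersection cohomology; see \cite{wi}, \S2.1. The
extensions in \cite{hsx} and \cite{hu} build on \cite{dm} or on the
Decomposition Theorem.

\medskip
We keep the Weak Lefschetz Theorem and dispense with the three further parts.
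Cut $X$ by $r$ general divisors at once. The Lefschetz form on $H^{n-r}(X)$
becomes the restriction of the intersection form on the {\em middle}
cohomology of the resulting manifold $Z$. That form does not involve $M$, so
we are free to study it by means of an unrelated ample class $\eta$ on $X$.
By Weak Lefschetz, every multiple of $\eta$ in $H^{n-r}(Z)$ comes from $X$.
The orthogonal complement of $H^{n-r}(X)$ is therefore $\eta$-primitive, and
the {\em classical} Hodge-Riemann Relations apply to it. This gives Hard
Lefschetz for $M$. It also gives the number of negative eigenvalues of the
Lefschetz forms in terms of Hodge numbers, and a subtraction shows that none
is left for the $\omega$-primitive classes.

\smallskip
Apart from standard topology and the usual Bertini Theorem, we use two
results: Artin's vanishing theorem on affine varieties and classical Hodge
theory for an ample class. The first proof in \cite{dm} uses both as well.

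\medskip
Several of the ideas below are borrowed. The proof of Weak Lefschetz is the
one indicated in \cite{dm}, Proposition 2.1.5, followed by Mayer-Vietoris; see
\cite{ev} and \cite{gm}, II.1.1, for earlier results of this kind. The
relation between Hard Lefschetz and the splitting of the cohomology of a
hyperplane section into an ambient and a vanishing part is classical; see
\cite{vo}, II, \S2.3. In \cite{dm} the vanishing part is placed in the
primitive space of $M$ itself, which is why an induction is needed there. The
new point here is to place it in the primitive space of $\eta$. Restriction to
a complete intersection is a known device for products of ample classes; see
for instance \cite{lin}, \S1.2, where one factor is left uncut and has to be
ample. It is also well known that, given Hard Lefschetz, the Hodge-Riemann
Relations amount to a condition on signatures; see \cite{ahk}, Proposition
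7.6, and \cite{br} for a recent use.

\section{Lef line bundles and their Lefschetz forms}

We first prove the Weak Lefschetz Theorem in the form we need and recall the
classical Hodge theory of the middle degree. The main theorem is then stated
and proved in \S\ref{secmain}.

Throughout, $X$ is a nonsingular connected complex projective variety of
dimension $n$. We write $H^k(X)$ for $H^k(X,\rat)$, and $h^{p,q}(X)$ for the
dimension of $H^{p,q}(X)$. The latter space is zero if $p<0$ or $q<0$.

\subsection{Semismall maps and linear sections}

\begin{defi}
{\rm (\cite{dm}) A morphism $f:X\to\pn{N}$ is {\em semismall} (onto its image)
if each non-empty locus $Y^k=\{y\,|\,\dim f^{-1}(y)=k\}$, $k\geq 0$, satisfies
$\dim Y^k\leq n-2k$. A line bundle $M$ on $X$ is {\em lef} if
$M^{\otimes t}\simeq f^*{\cal O}(1)$ for some $t>0$ and some semismall $f$.}
\end{defi}

For a proper morphism $f$ of complex varieties, the sheaves $R^bf_*\rat$ are
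constructible, with stalks $H^b(f^{-1}(y))$; see \cite{di}, \S2.3 and \S4.1.
Artin's vanishing theorem, \cite{la}, Theorem 3.1.13, states that a
constructible sheaf on an affine variety of dimension $d$ has no cohomology in
degrees greater than $d$.

\medskip
Let $f:X\to\pn{N}$ be a morphism, $\omega=c_1(f^*{\cal O}(1))$ and
$0\leq r\leq n$. Choose general hyperplanes $H_1,\ldots,H_r$ and set
$$
Z=f^{-1}(H_1\cap\ldots\cap H_r),
$$
with $Z=X$ if $r=0$. By the Bertini Theorem for base-point-free systems, $Z$
is a nonsingular transverse intersection of pure dimension $n-r$. Its
cohomology class is $\omega^r$.

\begin{pr}
\label{weak}
(Weak Lefschetz) If $f$ is semismall, then $H^k(X)\to H^k(Z)$ is bijective for
$k<n-r$ and injective for $k=n-r$.
\end{pr}
{\em Proof.} We may assume that $r\geq 1$. The stalk of $R^bf_*\rat$ at $y$
vanishes unless $2\dim f^{-1}(y)\geq b$. By semismallness, this sheaf is
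supported on a closed subvariety of dimension at most $n-b$. If
$V\subseteq\pn{N}$ is open and affine, Artin's theorem, applied to the
intersection of this subvariety with $V$, gives $H^a(V,R^bf_*\rat)=0$ for
$a+b>n$. By the Leray spectral sequence, $H^k(f^{-1}(V))=0$ for $k>n$.

The $r$ open sets $f^{-1}(\pn{N}\setminus H_j)$ cover $X\setminus Z$, and all
their intersections are of the form $f^{-1}(V)$ with $V$ affine. By
Mayer-Vietoris, $H^k(X\setminus Z)=0$ for $k\geq n+r$. By duality,
$H^k(X,Z)\simeq H^{2n-k}(X\setminus Z)^*=0$ for $k\leq n-r$. The exact
sequence of the pair $(X,Z)$ gives the statement.
\qedbox

\subsection{The intersection form in the middle degree}

The {\em index} of a Hermitian form will mean the number of its negative
eigenvalues. It is additive in orthogonal direct sums. For $p+q=m$ set
$$
\epsilon_{p,q}=i^{p-q}(-1)^{\frac{m(m-1)}{2}},
\qquad\mbox{so that}\qquad \epsilon_{p,q}=-\epsilon_{p-1,q-1}.
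$$

Let $Z$ be a nonsingular projective variety of pure dimension $m=p+q$. The
space $H^{p,q}(Z)$ carries the Hermitian form
$$
\langle\alpha,\beta\rangle_Z=\epsilon_{p,q}\int_Z\alpha\wedge\overline{\beta},
$$
whose definition involves no line bundle. Let $\eta$ be any ample class on
$Z$, with primitive spaces $P_\eta^{a,b}\subseteq H^{a,b}(Z)$. The classical
Lefschetz Decomposition and Hodge-Riemann Relations, \cite{vo}, I, \S6.2.3 and
\S6.3.2, state that
$$
H^{p,q}(Z)=\bigoplus_{j\geq 0}\eta^jP_\eta^{p-j,q-j}
$$
is an orthogonal sum whose $j$-th term is $(-1)^j$-definite, of dimension
$h^{p-j,q-j}(Z)-h^{p-j-1,q-j-1}(Z)$. The terms with $j\geq 1$ add up to
$\eta H^{p-1,q-1}(Z)$. Looking first at $j=0$ and then at the odd $j$, we get
the two facts that we shall use:

\medskip
\noindent
(A) $\langle\,,\rangle_Z$ is positive definite on the orthogonal complement of
$\eta H^{p-1,q-1}(Z)$;

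\smallskip
\noindent
(B) its index is $h^{p-1,q-1}(Z)-h^{p-2,q-2}(Z)+h^{p-3,q-3}(Z)-\cdots$.

\subsection{The Hard Lefschetz Theorem and the Hodge-Riemann Relations}
\label{secmain}

Let $M$ be a line bundle on $X$ and $\omega=c_1(M)$. For $0\leq r\leq n$ and
$m=n-r$, define the primitive subspace of $H^m(X)$ and a bilinear form on
$H^m(X)$ by
$$
P^m=\{\alpha\in H^m(X)\,|\;\omega^{r+1}\wedge\alpha=0\},\qquad
\Psi(\alpha,\beta)=(-1)^{\frac{m(m-1)}{2}}\int_X\omega^r\wedge\alpha\wedge\beta.
$$
Since $\omega$ is rational and of type $(1,1)$, the space $P^m$ is a rational
Hodge substructure of $H^m(X)$; denote its components by $P^{p,q}$. The form
$\Psi$ is $(-1)^m$-symmetric and, for reasons of type, it pairs $H^{p,q}(X)$
only with $H^{q,p}(X)$. Thus $\Psi$ is a {\em polarization} of $P^m$ exactly
when, for all $p+q=m$, the Hermitian form
$$
\langle\alpha,\beta\rangle=i^{p-q}\,\Psi(\alpha,\overline{\beta})
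=\epsilon_{p,q}\int_X\omega^r\wedge\alpha\wedge\overline{\beta}
$$
on $H^{p,q}(X)$ is positive definite on $P^{p,q}$.

\begin{tm}
\label{main}
(de Cataldo-Migliorini) Assume that $M$ is lef. For every $0\leq r\leq n$:

\smallskip
\noindent
a) the map $\omega^r:H^{n-r}(X)\to H^{n+r}(X)$ is an isomorphism;

\smallskip
\noindent
b) there is a $\Psi$-orthogonal decomposition
$H^{n-r}(X)=\bigoplus_{j\geq0}\omega^jP^{n-r-2j}$;

\smallskip
\noindent
c) the form $\Psi$ is a polarization of $P^{n-r}$.
\end{tm}

\subsubsection{Proof of Theorem \ref{main}}

Multiplying $\omega$ by a positive integer does not affect the statement, so
we may assume that $M=f^*{\cal O}(1)$ with $f$ semismall. Fix an ample class
$\eta$ on $X$. Let $p+q=n-r$, and denote by $\nu^{p,q}$ the index of
$\langle\,,\rangle$ on $H^{p,q}(X)$.

\medskip
\noindent
{\em Step 1: restriction to $Z$.} Let $Z$ be as in Proposition \ref{weak}.
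Restriction preserves types, so the proposition holds for each Hodge
component. Since $Z$ has class $\omega^r$, restriction identifies
$(H^{p,q}(X),\langle\,,\rangle)$ isometrically with a subspace $I$ of
$(H^{p,q}(Z),\langle\,,\rangle_Z)$. The ample class $\eta_{|Z}$ and all the
classes in $H^{p-1,q-1}(Z)$ come from $X$. Hence
$$
I\;\supseteq\;\eta_{|Z}\,H^{p-1,q-1}(Z).
$$
By (A), the space $I^\perp$ is positive definite. In particular
$I\cap I^\perp=0$, i.e.\ {\em the form $\langle\,,\rangle$ is non-degenerate
on $H^{p,q}(X)$}. Moreover $H^{p,q}(Z)=I\oplus I^\perp$ has the same index as
$I$. The Hodge numbers in (B) lie in degrees less than $\dim Z$, where those
of $Z$ and $X$ agree. Therefore
\begin{equation}
\label{index}
\nu^{p,q}=h^{p-1,q-1}(X)-h^{p-2,q-2}(X)+h^{p-3,q-3}(X)-\cdots .
\end{equation}

By non-degeneracy, $\omega^r$ is injective on each Hodge component of
$H^{n-r}(X)$, hence on $H^{n-r}(X)$. Poincar\'e Duality now gives a), for
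every $r$. Part b) is the usual formal consequence: the bijectivity of
$\omega^{r+2}$ on $H^{n-r-2}(X)$ gives
$H^{n-r}(X)=P^{n-r}\oplus\omega H^{n-r-2}(X)$, the two terms are orthogonal by
the definition of $P^{n-r}$, and one iterates.

\medskip
\noindent
{\em Step 2: counting negative eigenvalues.} Let
$W=\omega H^{p-1,q-1}(X)\subseteq H^{p,q}(X)$. Since
$\epsilon_{p,q}=-\epsilon_{p-1,q-1}$, we have
$$
\langle\omega\wedge\alpha,\omega\wedge\beta\rangle=-\langle\alpha,\beta\rangle
\qquad\mbox{for }\alpha,\beta\in H^{p-1,q-1}(X).
$$
By Step 1 in bidegree $(p-1,q-1)$, the space $W$ is thus non-degenerate, of
index $h^{p-1,q-1}(X)-\nu^{p-1,q-1}$. By (\ref{index}), this number is
$\nu^{p,q}$. (If $p=0$ or $q=0$, then $W=0$ and $\nu^{p,q}=0$.) It follows
that in $H^{p,q}(X)=W\oplus W^\perp$ the second term is non-degenerate of
index zero, i.e.\ positive definite. As $P^{p,q}\subseteq W^\perp$, this
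proves c).
\qedbox

\begin{rmk}
{\rm For $n=2$ and $p=q=1$, Step 2 is the familiar argument on surfaces: the
cup product on $H^{1,1}(X)$ has one positive eigenvalue, the class $\omega$
accounts for it because $\int_X\omega^2>0$, and so $\omega^\perp$ is negative
definite.}
\end{rmk}

\begin{rmk}
{\rm The hypothesis on $M$ serves only to produce the submanifolds $Z$. We
have not needed to know that $M_{|Z}$ is lef, or that $\omega$ is a limit of
K\"ahler classes. Step 1 applies to any nonsingular closed subvariety
$Z\subseteq X$ of pure codimension $r$ which satisfies the conclusion of
Proposition \ref{weak}. It shows that the cup product with $[Z]$ is an
isomorphism $H^{n-r}(X)\to H^{n+r}(X)$, and that the associated Hermitian
forms have the indices (\ref{index}).}
\end{rmk}

\subsection{The converse}

Among the line bundles with a globally generated positive power, the lef ones
are characterized by Theorem \ref{main}.a. For completeness we recall the
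elementary argument of \cite{dm}, Proposition 2.2.7.

\begin{pr}
Let $f:X\to\pn{N}$ be a morphism and $\omega=c_1(f^*{\cal O}(1))$. If
$\omega^r$ is injective on $H^{n-r}(X)$ for all $0\leq r\leq n$, then $f$ is
semismall.
\end{pr}
{\em Proof.} Suppose that an irreducible component $S$ of some $Y^k$ has
$\dim S>n-2k$. Some irreducible component of $f^{-1}(S)$ dominates $S$ and has
dimension $\dim S+k$; let $T$ be its closure. Then $r=2\dim T-n$ satisfies
$\dim f(T)<r\leq n$, so the intersection of $r$ general hyperplanes misses
$f(T)$. Hence $\omega^r$ kills the class $[T]\in H^{n-r}(X)$. This class is
non-zero because $X$ is projective, a contradiction.
\qedbox

\end{document}
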